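# Convergence of Erev–Roth reinforcement learning in constant-sum games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Erev–Roth model of learning, each player draws an action from an urn and adds the payoff to the colour drawn. Beggs (2005) proved that in a constant-sum game with a unique equilibrium the strategies converge, provided that the equilibrium is pure or the game is $2\times2$. We treat games of arbitrary size. For all payoff matrices outside an algebraic hypersurface, the strategies converge almost surely to the equilibrium. The payoffs may be random, with only an $L\log L$ moment. We also show that uniqueness of the equilibrium is not sufficient: in symmetric rock–paper–scissors, the players synchronize and cycle forever with positive probability. The main step is to classify the complete trajectories of the mean differential equation along which the payoff is constant.

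## 1. Introduction

The cumulative reinforcement rule of Roth and Erev (1995) is a standard model of learning in games. Erev and Roth (1998) used it to predict play in experimental games with a unique mixed equilibrium. It is also a basic example of interacting urns [see Pemantle, 2007].

Two players have $p$ and $q$ actions. Their urns start from deterministic vectors $\boldsymbol A_0\in(0,\infty)^p$ and $\boldsymbol B_0\in(0,\infty)^q$. Write $\mathrm s(\cdot)$ for the sum of the coordinates of a vector. The mixed strategies after $n$ rounds are
$$\boldsymbol x_n=\boldsymbol A_n/\mathrm s(\boldsymbol A_n),\qquad \boldsymbol y_n=\boldsymbol B_n/\mathrm s(\boldsymbol B_n).$$
Given the history $\mathscr F_{n-1}$, the actions $i_n$ and $j_n$ are drawn independently with laws $\boldsymbol x_{n-1}$ and $\boldsymbol y_{n-1}$. Then
$$\boldsymbol A_n=\boldsymbol A_{n-1}+D_{i_n,j_n}(n)\,\boldsymbol e_{i_n},\qquad \boldsymbol B_n=\boldsymbol B_{n-1}+D'_{i_n,j_n}(n)\,\boldsymbol e_{j_n},\tag{1.1}$$
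where the $\boldsymbol e_i$ are the coordinate vectors. The pairs of nonnegative payoff matrices $(\boldsymbol D_n,\boldsymbol D_n')$ are identically distributed, and the $n$th pair is independent of $(\mathscr F_{n-1},i_n,j_n)$. The game is *constant-sum* if $\mathsf E[D_{i,j}(n)+D'_{i,j}(n)]$ does not depend on $(i,j)$.

For general games, Laslier, Topol and Walliser (2001) showed that a strict equilibrium is the limit with positive probability. Hopkins and Posch (2005) excluded convergence to rest points that are not equilibria. For constant-sum games, Beggs (2005) obtained the following result.

**Theorem A.** *In a constant-sum game with positive deterministic payoffs, the average payoffs converge a.s. to the players' values. If the equilibrium is unique, and either it is pure or the game is $2\times2$, then $(\boldsymbol x_n,\boldsymbol y_n)$ converges to it a.s.*

To our knowledge, it has remained open whether the strategies converge to a mixed equilibrium in larger games. Closely related rules do not converge. The replicator equation of a zero-sum game with an interior equilibrium is recurrent [Mertikopoulos, Papadimitriou and Piliouras, 2018]. A version of (1.1) with deterministically normalized urn totals can cycle even in $2\times2$ games [Posch, 1997]. In (1.1) the fluctuations of the urn totals produce some damping, but this damping vanishes along every trajectory with constant payoff.

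In this paper we answer the question. Convergence holds for generic constant-sum games of every size, and it can fail for special games with a unique equilibrium.

Our method comes from Zhang (2022). For a single randomized urn whose mean differential equation need not have an attracting rest point, he showed that every limit point lies on a solution that is defined for all real times and stays away from zero. He then classified these complete solutions directly. He also showed, under the $L\log L$ condition, that competing components are asymptotic to positive multiples of the exponential of a predictable sum. We carry both ideas over to (1.1).

The classification needs a new argument here. Zhang's equation is linear after a time change, whereas ours is not. We complexify it and study its invariant algebraic varieties. This step is in the spirit of the work of Moeckel (2005) and Hampton and Moeckel (2006) in celestial mechanics. The relative entropy used as a Lyapunov function is classical [Hofbauer and Sigmund, 1998; see also Beggs, 2005].

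Section 2 states the main results. Section 3 describes the limit set in an arbitrary constant-sum game. The proofs are in Section 4.

## 2. Main results

Let $\boldsymbol U=\mathsf E[\boldsymbol D_1]$ and $\boldsymbol V=\mathsf E[\boldsymbol D_1']$. We write $\boldsymbol x\boldsymbol U\boldsymbol y=\sum_{i,j}x_iU_{ij}y_j$, and $\boldsymbol 1$ for a column of ones.

**Assumption 2.1.**

(a) The sum $\zeta$ of all entries of $\boldsymbol D_1$ and $\boldsymbol D_1'$ satisfies $\mathsf E[\zeta\log(2+\zeta)]<\infty$.

(b) There is a constant $K$ with $U_{ij}+V_{ij}=K$ for all $i,j$. The values $v_1=\max_{\boldsymbol x}\min_{\boldsymbol y}\boldsymbol x\boldsymbol U\boldsymbol y$ and $v_2=K-v_1$ are positive.

Put $M_{ij}=U_{ij}-v_1=v_2-V_{ij}$. Let $I_*$ and $J_*$ be the sets of actions used with positive probability in some equilibrium. By strict complementarity [Bohnenblust, Karlin and Shapley, 1950], there is an equilibrium $(\boldsymbol x^*,\boldsymbol y^*)$ with supports $I_*$ and $J_*$ such that
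$$(\boldsymbol x^*\boldsymbol M)_j\ \begin{cases}=0,&j\in J_*,\\>0,&j\notin J_*,\end{cases}\qquad (\boldsymbol M\boldsymbol y^*)_i\ \begin{cases}=0,&i\in I_*,\\<0,&i\notin I_*.\end{cases}\tag{2.1}$$
Let $\boldsymbol M_{IJ}$ be the submatrix with rows $I$ and columns $J$, and let $\boldsymbol M_*=\boldsymbol M_{I_*J_*}$.

**Assumption 2.2.** The matrix $\boldsymbol M_*$ is square, of order $d$, and has the following properties.

(a) Every square submatrix of $\boldsymbol M_*$ of order less than $d$ is nonsingular.

(b) For every square submatrix $\boldsymbol N$ of $\boldsymbol M_*$, the bordered matrix $\begin{pmatrix}\boldsymbol N&\boldsymbol 1\\ \boldsymbol 1^t&0\end{pmatrix}$ is nonsingular.

(c) Let $\boldsymbol N$ be a submatrix of $\boldsymbol M_*$ or $\boldsymbol M_*^t$ with $k\ge3$ columns and at least $k+2$ rows. There is no real vector $\boldsymbol\eta$ with $\mathrm s(\boldsymbol\eta)=0$ for which all entries of $\boldsymbol N\boldsymbol\eta$ are positive integers.

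**Remark 2.1.** Condition (c) is automatic when $d\le5$. In that case $\boldsymbol N$ would use all $d$ rows, so $\boldsymbol N\boldsymbol\eta$ would be orthogonal to a positive vector by (2.1). Thus, for $d\le5$, Assumption 2.2 only asks that finitely many determinants be nonzero.

**Theorem 2.1.** *Under Assumptions 2.1 and 2.2, the equilibrium is unique. For all initial compositions,*
$$\frac{\boldsymbol A_n}{n}\to v_1\boldsymbol x^*,\qquad \frac{\boldsymbol B_n}{n}\to v_2\boldsymbol y^*,\qquad(\boldsymbol x_n,\boldsymbol y_n)\to(\boldsymbol x^*,\boldsymbol y^*)\quad a.s.,\tag{2.2}$$
*and, for all $i,j$,*
$$\frac1n\#\{m\le n:(i_m,j_m)=(i,j)\}\to x_i^*y_j^*\quad a.s.\tag{2.3}$$

The next theorem shows that this behaviour is typical.

**Theorem 2.2.** *Fix $p,q$ and $K>0$. Assumption 2.2 holds for Lebesgue-almost every $\boldsymbol U$. Moreover, there is a nonzero polynomial $Q$ in the entries of $\boldsymbol U$ such that the conclusions of Theorem 2.1 hold whenever Assumption 2.1 holds and $Q(\boldsymbol U)\ne0$.*

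**Remark 2.2.** Multiplying one player's payoffs and initial composition by a positive constant does not change the play. The results therefore extend to games in which $U_{ij}+cV_{ij}$ is constant for some $c>0$.

Some games with a unique equilibrium must be excluded.

**Theorem 2.3.** *Let $p=q=3$ and $(\boldsymbol M\boldsymbol y)_i=y_{i+1}-y_{i-1}$, with indices modulo $3$. Let the payoffs be deterministic, with $U_{ij}=v+M_{ij}$ and $V_{ij}=v-M_{ij}$ for some $v\ge1$. For all initial compositions, the following event has positive probability: $\boldsymbol x_n-\boldsymbol y_n\to\boldsymbol 0$, and the set of limit points of $\boldsymbol x_n$ is a closed curve*
$$\{\boldsymbol x>\boldsymbol 0:\ \mathrm s(\boldsymbol x)=1,\ x_1x_2x_3=h\}$$
*for a random $h\in(0,1/27)$.*

We do not classify all exceptional games. For rock–paper–scissors, however, the two results give an exact criterion.

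**Corollary 2.1.** *In rock–paper–scissors, let the winner receive $u_+$ and the loser $u_-$, and put $K=u_++u_-$. In a tie, let the players receive $u_0$ and $K-u_0$, where $0\le u_-<u_0<u_+$. Then the strategies converge almost surely if and only if $u_0\ne K/2$.*

**Proof.** If $u_0=K/2$, divide the payoffs and initial compositions by $u_+-u_0$ and apply Theorem 2.3.

Otherwise $\boldsymbol M_*=\boldsymbol M$ is a circulant matrix whose entries $m_0,m_1,m_2$ are nonzero and sum to zero. Its $2\times2$ minors equal $\pm\frac12\sum_k m_k^2$, and the corresponding bordered determinants equal $\pm3m_k$. The bordered determinant of a $1\times1$ matrix is $-1$. The bordered matrix of $\boldsymbol M$ itself is nonsingular, because both kernels of $\boldsymbol M$ are spanned by the constant vector. Hence Theorem 2.1 applies. $\Box$

## 3. General constant-sum games

We now drop Assumption 2.2, so the equilibria may form a continuum. Consider the replicator equation
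$$\dot x_i=\frac{x_i}{v_1}\big((\boldsymbol M\boldsymbol y)_i-\boldsymbol x\boldsymbol M\boldsymbol y\big),\qquad \dot y_j=-\frac{y_j}{v_2}\big((\boldsymbol x\boldsymbol M)_j-\boldsymbol x\boldsymbol M\boldsymbol y\big).\tag{3.1}$$
Let $\mathcal S$ be the set of pairs of probability vectors, with supports exactly $I_*$ and $J_*$, whose trajectory under (3.1) satisfies
$$\boldsymbol x(t)\boldsymbol M\boldsymbol y(t)=0\quad\text{for all }t\in\mathbb R.\tag{3.2}$$
It contains every equilibrium with these supports.

**Theorem 3.1.** *Under Assumption 2.1, the following hold almost surely.*

*(a) $\mathrm s(\boldsymbol A_n)/n\to v_1$ and $\mathrm s(\boldsymbol B_n)/n\to v_2$.*

*(b) The limit set of $(\boldsymbol x_n,\boldsymbol y_n)$ is a compact subset of $\mathcal S$ and is invariant under (3.1).*

*(c) Either $(\boldsymbol x_n,\boldsymbol y_n)$ converges to an equilibrium, or none of its limit points is an equilibrium.*

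**Remark 3.1.** Part (a) extends the first assertion of Theorem A to payoffs that may vanish or be unbounded. By (b), the probability of an action stays bounded away from zero if some equilibrium uses that action, and tends to zero otherwise.

## 4. Proofs

For $\boldsymbol\theta=(\boldsymbol A,\boldsymbol B)$, write $a=\mathrm s(\boldsymbol A)$, $b=\mathrm s(\boldsymbol B)$, $\boldsymbol x=\boldsymbol A/a$ and $\boldsymbol y=\boldsymbol B/b$. The conditional mean of the increment in (1.1) is
$$\boldsymbol F(\boldsymbol\theta)=\Big(\big(x_i(\boldsymbol U\boldsymbol y)_i\big)_i,\ \big(y_j(\boldsymbol x\boldsymbol V)_j\big)_j\Big).$$
Thus $\boldsymbol\theta_n=(\boldsymbol A_n,\boldsymbol B_n)/n$ is a stochastic approximation of
$$\dot{\boldsymbol\theta}=\boldsymbol F(\boldsymbol\theta)-\boldsymbol\theta.\tag{4.1}$$
We will show that the complete solutions of (4.1) in the limit set of $\boldsymbol\theta_n$ come from $\mathcal S$. The first lemma identifies this set.

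**Lemma 4.1.** *If $v_1,v_2>0$ and Assumption 2.2 holds, then $\mathcal S=\{(\boldsymbol x^*,\boldsymbol y^*)\}$.*

**Proof.** Discard the actions outside $I_*$ and $J_*$, so that $\boldsymbol M=\boldsymbol M_*$. The case $d=1$ is trivial, so let $d\ge2$. By Assumption 2.2(a), the left and right kernels of $\boldsymbol M$ are spanned by $\boldsymbol x^*$ and $\boldsymbol y^*$. Assumption 2.2(b) gives, for $\boldsymbol\eta\in\mathbb C^J$,
$$|I|\ge|J|,\quad \mathrm s(\boldsymbol\eta)=0,\quad \boldsymbol M_{IJ}\boldsymbol\eta\in\mathbb C\boldsymbol 1\quad\Longrightarrow\quad\boldsymbol\eta=\boldsymbol 0.\tag{4.2}$$
The same holds for $\boldsymbol M^t$. All hypotheses are preserved when the players are exchanged.

Write $\boldsymbol z=(\boldsymbol x,\boldsymbol y)\in\mathbb C^{2d}$, regarding the row and column indices as disjoint. Define linear forms
$$c_i(\boldsymbol z)=(\boldsymbol M\boldsymbol y)_i/v_1,\qquad c_j(\boldsymbol z)=-(\boldsymbol x\boldsymbol M)_j/v_2,\qquad \ell(\boldsymbol z)=\mathrm s(\boldsymbol x)-\mathrm s(\boldsymbol y),$$
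and the derivation $\mathcal D=\sum_lz_lc_l(\boldsymbol z)\,\partial/\partial z_l$. The polynomials $\mathcal D^k\ell$, $k\ge0$, are homogeneous. Let $\mathcal V\subset\mathbb P^{2d-1}(\mathbb C)$ be their common zero set. Since $\mathcal D\ell=(v_1^{-1}+v_2^{-1})\boldsymbol x\boldsymbol M\boldsymbol y$, we have
$$\mathrm s(\boldsymbol x)=\mathrm s(\boldsymbol y),\qquad \boldsymbol x\boldsymbol M\boldsymbol y=0\quad\text{on }\mathcal V.\tag{4.3}$$
A trajectory in $\mathcal S$ solves $\dot z_l=z_lc_l(\boldsymbol z)$ and has $\ell\equiv0$, so it lies in $\mathcal V$. It therefore suffices to show that $\boldsymbol z^*=(\boldsymbol x^*,\boldsymbol y^*)$ is the only point of $\mathcal V$ with no zero coordinate.

Call a closed algebraic subset of $\mathbb P^{2d-1}$ *invariant* if $\mathcal D$ maps its homogeneous ideal into itself. The vector field $(z_lc_l(\boldsymbol z))_l$ is then tangent to the cone over that set. We use two standard facts.

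- In a polynomial ring over $\mathbb C$, the minimal primes over an ideal stable under a derivation are stable under it [Seidenberg, 1967]. Hence $\mathcal V$ is invariant, and so are intersections and irreducible components of invariant sets.
- A hypersurface section of an irreducible projective variety of dimension at least two is connected [Hartshorne, 1977, Corollary III.7.9, applied to the normalization].

The coordinate hyperplanes are invariant. Let $\Pi_x=\{\boldsymbol x=\boldsymbol 0\}$ and $\Pi_y=\{\boldsymbol y=\boldsymbol 0\}$. These projective subspaces are disjoint.

*Step 1. The only invariant point of $\mathcal V$ outside $\Pi_x\cup\Pi_y$ is $\boldsymbol z^*$.*

A point $\boldsymbol z$ is invariant exactly when $c_l(\boldsymbol z)$ takes a common value $c$ on the support of $\boldsymbol z$. Let $I$ and $J$ be the nonempty supports of $\boldsymbol x$ and $\boldsymbol y$. By symmetry, assume $|I|\ge|J|$.

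We have $\boldsymbol M_{IJ}\boldsymbol y=v_1c\boldsymbol 1$, so (4.3) gives $c\,\mathrm s(\boldsymbol x)=0$. If $c\ne0$, then $\mathrm s(\boldsymbol y)=\mathrm s(\boldsymbol x)=0$, contrary to (4.2). Thus $c=0$, and Assumption 2.2(a) forces $|J|=|I|=d$. Hence $\boldsymbol x$ and $\boldsymbol y$ are multiples of $\boldsymbol x^*$ and $\boldsymbol y^*$. The two factors agree by (4.3).

Every nonempty invariant set contains an invariant point. Indeed, an irreducible invariant set of positive dimension has a nonempty invariant section of smaller dimension by any coordinate hyperplane not containing it. Step 1 therefore implies:

$(*)$ *Every nonempty invariant subset of $\mathcal V$ that lies in a coordinate hyperplane meets $\Pi_x\cup\Pi_y$.*

*Step 2. No irreducible invariant curve $X\subset\mathcal V$ meets both $\Pi_x$ and $\Pi_y$.*

Suppose that $X$ does. Let $I$ and $J$ index the coordinates of $\boldsymbol x$ and $\boldsymbol y$ that do not vanish identically on $X$. Both sets are nonempty, and we may assume $|I|\ge|J|$.

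At a point $P$ of the normalization of $X$, choose a local holomorphic parametrization $\boldsymbol z(\tau)$ with $\boldsymbol z^P=\boldsymbol z(0)\ne\boldsymbol 0$. For $l\in I\cup J$, let $n_l(P)$ be the order of vanishing of $z_l(\tau)$ at $0$. Counting the zeros of a coordinate gives
$$\sum_Pn_l(P)=\deg X>0,\qquad l\in I\cup J.\tag{4.4}$$

Suppose that some $n_l(P)$ is positive. Then $\boldsymbol z^P$ is a component of the finite invariant set $X\cap\{z_l=0\}$, so it lies in $\Pi_x\cup\Pi_y$ by $(*)$.

For small $\tau\ne0$, the tangent plane to the cone over $X$ is spanned by $\boldsymbol z(\tau)$ and $\tau\boldsymbol z'(\tau)$. Invariance gives scalars $\alpha(\tau),\beta(\tau)$ such that
$$c_l(\boldsymbol z(\tau))=\alpha(\tau)+\beta(\tau)\,\frac{\tau z_l'(\tau)}{z_l(\tau)},\qquad l\in I\cup J.$$
The last fraction tends to $n_l(P)$, which is zero for some $l$ and positive for another. These two equations show that $\alpha(\tau)$ and $\beta(\tau)$ have finite limits $\alpha_P$ and $\beta_P$. Therefore
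$$c_l(\boldsymbol z^P)=\alpha_P+\beta_P\,n_l(P),\qquad l\in I\cup J.\tag{4.5}$$

Let $P$ lie over $\Pi_x$. Then $c_j(\boldsymbol z^P)=0$ for every $j\in J$, and $n_j(P)=0$ for some $j$. Thus $\alpha_P=0$. Also $\mathrm s(\boldsymbol y^P)=0$ by (4.3), so (4.2) and (4.5) imply $\beta_P\ne0$. The nonzero vector $\boldsymbol\eta^P=\boldsymbol y^P/(v_1\beta_P)$ satisfies
$$\mathrm s(\boldsymbol\eta^P)=0,\qquad \boldsymbol M_{IJ}\boldsymbol\eta^P=\big(n_i(P)\big)_{i\in I},\qquad n_i(P)\ge1\quad(i\in I).\tag{4.6}$$

We first deduce that $|J|\ge3$. By (4.3) and (4.5),
$$0=\boldsymbol x(\tau)\boldsymbol M\boldsymbol y(\tau)=v_1\sum_{i\in I}x_i(\tau)\big(\beta_Pn_i(P)+O(\tau)\big).$$
The terms of lowest order must cancel, so $\min_{i\in I}n_i(P)$ is attained at least twice. If $|J|\le2$, then (4.2), applied to two such rows, would give $\boldsymbol\eta^P=\boldsymbol 0$.

Next we show that $|I|\ge|J|+2$. Suppose that no $x_i$, $i\in I$, vanishes at a point over $\Pi_y$. Summing (4.6) over all $P$ above $\Pi_x$ and using (4.4) gives
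$$\boldsymbol M_{IJ}\sum_P\boldsymbol\eta^P=(\deg X)\boldsymbol 1,$$
which contradicts (4.2). Hence there is a point $P'$ over $\Pi_y$ at which the numbers $n_i(P')$, $i\in I$, include both zero and a positive value.

Since $c_i(\boldsymbol z^{P'})=0$ for every $i\in I$, (4.5) gives $\alpha_{P'}=\beta_{P'}=0$. It follows that $\boldsymbol x^{P'}\boldsymbol M_{IJ}=\boldsymbol 0$. Moreover $\mathrm s(\boldsymbol x^{P'})=0$ and $\boldsymbol x^{P'}\ne\boldsymbol 0$. By the transposed form of (4.2), the support of $\boldsymbol x^{P'}$ has more than $|J|$ elements. This support is a proper subset of $I$, so $|I|\ge|J|+2$.

Taking real parts in (4.6) now contradicts Assumption 2.2(c).

*Step 3. No irreducible invariant $X\subset\mathcal V$ meets both $\Pi_x$ and $\Pi_y$.*

Take a counterexample of least dimension. By Step 2, $\dim X\ge2$. Let $Y$ be the zero set in $X$ of the product of those coordinates that do not vanish identically on $X$. Then $Y$ is connected and contains $X\cap\Pi_x$ and $X\cap\Pi_y$.

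Each irreducible component of $Y$ is invariant and lies in a coordinate hyperplane. By $(*)$ and minimality, it meets exactly one of $\Pi_x$ and $\Pi_y$. Both kinds of component occur, so by connectedness two components of different kinds intersect. Their intersection is invariant and meets neither subspace. This contradicts $(*)$.

*Step 4. Every irreducible invariant $X\subset\mathcal V$ of positive dimension lies in a coordinate hyperplane.*

Suppose not. By Step 3 and symmetry, we may assume $X\cap\Pi_y=\emptyset$. Let $C$ be the cone over $X$, let $r=\dim C\ge2$, and let $\mathbb K$ be its function field. The derivation $\mathcal D$ acts on $\mathbb K$, and every $z_l$ is a nonzero element of $\mathbb K$.

The projection $C\ni(\boldsymbol x,\boldsymbol y)\mapsto\boldsymbol y$ has fibre $\{\boldsymbol 0\}$ over $\boldsymbol 0$. Its image therefore has dimension $r$. So $\mathbb K$ has a transcendence basis of the form $y_{j_1},\dots,y_{j_r}$.

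Choose real numbers $\omega_1,\dots,\omega_r$ linearly independent over $\mathbb Q$. Let $\Gamma$ be their rational span, and let $\lambda_k:\Gamma\to\mathbb Q$ be the coordinate functionals. The field of Hahn series $\sum_{\gamma\in\Gamma}f_\gamma t^\gamma$, with complex coefficients and well-ordered support, is algebraically closed [MacLane, 1939]. We can thus embed $\mathbb K$ in it so that $y_{j_k}=t^{\omega_k}$.

Let $\nu(f)$ denote the least exponent of a nonzero series $f$. Define derivations by
$$\partial_k\sum_\gamma f_\gamma t^\gamma=\sum_\gamma\lambda_k(\gamma)f_\gamma t^\gamma.$$
The series $\partial_kf/f$ has no negative exponents, and its constant term is $\lambda_k(\nu(f))$.

The derivations $\mathcal D$ and $\sum_kc_{j_k}(\boldsymbol z)\partial_k$ agree on the transcendence basis. Since the characteristic is zero, they agree on $\mathbb K$. Applying them to $z_l$ gives
$$c_l(\boldsymbol z)=\sum_{k=1}^rc_{j_k}(\boldsymbol z)\,\frac{\partial_kz_l}{z_l}\qquad\text{for all }l.\tag{4.7}$$

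Put $\gamma_0=\min_l\nu(z_l)$, and let $\boldsymbol z^0=(\boldsymbol x^0,\boldsymbol y^0)\ne\boldsymbol 0$ be the coefficient of $t^{\gamma_0}$ in $\boldsymbol z$. Every homogeneous polynomial vanishing on $X$ vanishes at $\boldsymbol z^0$. Hence $\boldsymbol z^0\in X$, and so $\boldsymbol y^0\ne\boldsymbol 0$. Since $\omega_1\ne\omega_2$, some coordinate of $\boldsymbol z^0$ is zero. Comparing coefficients of $t^{\gamma_0}$ in (4.7) gives
$$c_l(\boldsymbol z^0)=\sum_{k=1}^rc_{j_k}(\boldsymbol z^0)\,\lambda_k(\nu(z_l))\qquad\text{for all }l.\tag{4.8}$$

On the support of $\boldsymbol z^0$ we have $\nu(z_l)=\gamma_0$, so the right side of (4.8) is constant there. Thus $\boldsymbol z^0$ is an invariant point, and Step 1 forces $\boldsymbol x^0=\boldsymbol 0$. Then every $c_{j_k}(\boldsymbol z^0)$ vanishes, and (4.8) gives $\boldsymbol M\boldsymbol y^0=\boldsymbol 0$. But $\mathrm s(\boldsymbol y^0)=0$ by (4.3), which contradicts (4.2).

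Finally, take a point of $\mathcal V$ with no zero coordinate. By Step 4, any irreducible component of $\mathcal V$ through it is a single point. This point is invariant, so it equals $\boldsymbol z^*$ by Step 1. $\Box$

The second lemma controls the noise. Its parts (b) and (c) are the counterparts for (1.1) of the two uses of the $L\log L$ condition in Zhang (2022). Write $a_n=\mathrm s(\boldsymbol A_n)/n$ and $b_n=\mathrm s(\boldsymbol B_n)/n$.

**Lemma 4.2.** *Under Assumption 2.1, the following hold almost surely.*

*(a) $n\boldsymbol\theta_n=\sum_{m=1}^{n-1}\boldsymbol F(\boldsymbol\theta_m)+o(n)$. In particular, $\boldsymbol\theta_n$ is bounded.*

*(b) $\sum_n|a_n+b_n-K|/n<\infty$.*

*(c) For all $i,j$, the sequences*
$$\log A_{n,i}-\sum_{m=1}^{n-1}\frac{(\boldsymbol U\boldsymbol y_m)_i}{ma_m},\qquad \log B_{n,j}-\sum_{m=1}^{n-1}\frac{(\boldsymbol x_m\boldsymbol V)_j}{mb_m}$$
*converge to finite limits.*

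**Proof.** (a) The increments in (1.1) are dominated by independent copies $\zeta_n$ of $\zeta$. For a sequence dominated by a variable in $L\log L$, the partial sums centred at the conditional means are $o(n)$ a.s. [Hall and Heyde, 1980, Theorem 2.19]. Also, $\boldsymbol F$ is bounded.

(b) The process $S_n=n(a_n+b_n-K)-\mathrm s(\boldsymbol A_0)-\mathrm s(\boldsymbol B_0)$ is a martingale. Split the total payoff in each round $m\le n$ according to whether $\zeta_m\le\sqrt n$, and centre both parts conditionally. Bounding the first part in $L^2$ and the second in $L^1$ gives
$$\mathsf E|S_n|\le n^{3/4}(\mathsf E\zeta)^{1/2}+2n\,\mathsf E[\zeta;\zeta>\sqrt n].$$
Assumption 2.1(a) now yields $\sum_n\mathsf E|S_n|/n^2<\infty$.

(c) Fix $i$ and put $\delta_n=(A_{n,i}-A_{n-1,i})/A_{n-1,i}$. Then
$$\mathsf E[\delta_n\mid\mathscr F_{n-1}]=\frac{(\boldsymbol U\boldsymbol y_{n-1})_i}{\mathrm s(\boldsymbol A_{n-1})}.$$
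Let $\psi(t)=\min(t,t^2)$. For $t\ge0$, both $t-\log(1+t)$ and $\log^2(1+t)$ lie in $[0,\psi(t)]$. A martingale converges when its conditional variances are summable, so it suffices to prove
$$\sum_n\mathsf E[\psi(\delta_n)\mid\mathscr F_{n-1}]=\sum_j\sum_nx_{n-1,i}\,y_{n-1,j}\,f_j(A_{n-1,i})<\infty,\tag{4.9}$$
where $f_j(u)=\mathsf E\,\psi(D_{i,j}(1)/u)$.

If $U_{ij}=0$, then $f_j=0$. Otherwise $f_j$ is nonincreasing and bounded on $[A_{0,i},\infty)$. By the conditional Borel–Cantelli lemma for bounded nonnegative terms, the $j$th series in (4.9) converges a.s. if
$$\sum_n\mathbb 1\{(i_n,j_n)=(i,j)\}\,f_j(A_{n-1,i})<\infty\quad a.s.\tag{4.10}$$

This is clear when $(i,j)$ is played finitely often. The payoffs at its successive plays can be realized as an i.i.d. sequence with mean $U_{ij}>0$. By the strong law, there is a random $c>0$ such that $A_{n-1,i}\ge ck$ at the $k$th play. For each fixed $c>0$,
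$$\sum_{k\ge1}\psi\Big(\frac t{ck}\Big)\le C_c\big(1+t\log(2+t)\big).$$
Thus $\sum_kf_j(ck)<\infty$, which proves (4.10). The proof for $B_{n,j}$ is the same. $\Box$

**Proof of Theorem 3.1.** We work on the event where Lemma 4.2 holds. For any equilibrium $(\bar{\boldsymbol x},\bar{\boldsymbol y})$, define
$$L(\boldsymbol\theta)=v_1\sum_i\bar x_i\log A_i+v_2\sum_j\bar y_j\log B_j,$$
$$G(\boldsymbol\theta)=\frac{(a-v_1)^2+v_1\,\bar{\boldsymbol x}\boldsymbol M\boldsymbol y}{a}+\frac{(b-v_2)^2-v_2\,\boldsymbol x\boldsymbol M\bar{\boldsymbol y}}{b}.$$
Since $\bar{\boldsymbol x}\boldsymbol M\boldsymbol y\ge0\ge\boldsymbol x\boldsymbol M\bar{\boldsymbol y}$, all four terms of $G$ are nonnegative. Expanding the squares shows that
$$\frac{v_1\,\bar{\boldsymbol x}\boldsymbol U\boldsymbol y}{a}+\frac{v_2\,\boldsymbol x\boldsymbol V\bar{\boldsymbol y}}{b}-K=G(\boldsymbol\theta)-(a+b-K).$$
By Lemma 4.2(b) and (c), $L(\boldsymbol\theta_n)-\sum_{m=1}^{n-1}G(\boldsymbol\theta_m)/m$ has a finite limit. Since $\boldsymbol\theta_n$ is bounded, $L(\boldsymbol\theta_n)$ is bounded above. Consequently, for every equilibrium,
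$$\sum_m\frac{G(\boldsymbol\theta_m)}m<\infty,\qquad L(\boldsymbol\theta_n)\text{ has a finite limit}.\tag{4.11}$$

First take $(\bar{\boldsymbol x},\bar{\boldsymbol y})=(\boldsymbol x^*,\boldsymbol y^*)$. By (4.11), the coordinates of $\boldsymbol\theta_n$ indexed by $I_*$ and $J_*$ stay bounded away from zero. Thus $\boldsymbol\theta_n$ stays in a compact set on which $\boldsymbol F$ and $G$ are continuous.

Suppose that $\boldsymbol\theta_{n_k}$ converges, and put $\boldsymbol\theta^{(k)}(t)=\boldsymbol\theta_{\lfloor n_ke^t\rfloor}$. Lemma 4.2(a) gives, locally uniformly for $t\in\mathbb R$,
$$e^t\boldsymbol\theta^{(k)}(t)=\boldsymbol\theta^{(k)}(0)+\int_0^te^u\boldsymbol F(\boldsymbol\theta^{(k)}(u))\,du+o(1).$$
By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a solution $\boldsymbol\theta(t)$ of (4.1) on $\mathbb R$. Its values are limit points of $\boldsymbol\theta_n$. The tails of the series in (4.11) tend to zero, so $\int_{-T}^TG(\boldsymbol\theta(t))\,dt=0$ for every $T$.

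It follows that $a(t)\equiv v_1$ and $b(t)\equiv v_2$. By (2.1) and the lower bounds above, $\boldsymbol x(t)$ and $\boldsymbol y(t)$ have supports exactly $I_*$ and $J_*$. Summing the first $p$ equations in (4.1) gives $0=\dot a=\boldsymbol x\boldsymbol U\boldsymbol y-v_1$, which is (3.2). Equation (4.1) then reduces to (3.1). This proves (a) and (b).

For (c), suppose that a limit point $(\bar{\boldsymbol x},\bar{\boldsymbol y})$ is an equilibrium, and apply (4.11) to it. Every limit point of $\boldsymbol\theta_n$ then has the same value of $L$ as $(v_1\bar{\boldsymbol x},v_2\bar{\boldsymbol y})$. By Gibbs' inequality, this point is the unique maximizer of $L$ subject to $a=v_1$ and $b=v_2$. It is therefore the only limit point. $\Box$

We can now prove the results of Section 2.

**Proof of Theorem 2.1.** By Lemma 4.1, $\mathcal S$ is a singleton. The midpoint of $(\boldsymbol x^*,\boldsymbol y^*)$ and any equilibrium belongs to $\mathcal S$, so the equilibrium is unique. Theorem 3.1 gives (2.2). The strong law for bounded martingale differences then gives (2.3). $\Box$

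**Proof of Theorem 2.2.** For almost every $\boldsymbol U$, the entries are algebraically independent over $\mathbb Q$. We check Assumption 2.2 for such a matrix.

For $|I|=|J|$, let $\sigma_{IJ}$ be the sum of the cofactors of $\boldsymbol U_{IJ}$. This is a nonzero integer polynomial in the entries, as evaluation at the identity matrix shows. The bordered determinant of $\boldsymbol M_{IJ}$ equals $-\sigma_{IJ}$, which proves (b).

Next,
$$\det\boldsymbol M_{IJ}=\det\boldsymbol U_{IJ}-v_1\sigma_{IJ}.$$
The rational function $\det\boldsymbol U_{IJ}/\sigma_{IJ}$ is nonconstant and is invariant under permutations of the rows and of the columns. It therefore depends on every entry of $\boldsymbol U_{IJ}$, and on no other entry. Different pairs $(I,J)$ thus give different rational functions, and hence different numbers. So at most one square submatrix of $\boldsymbol M$ is singular. By (2.1), every square submatrix of $\boldsymbol M_*$ of maximal order is singular. It follows that $\boldsymbol M_*$ is square and that (a) holds.

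Suppose that (c) fails, say for a submatrix of $\boldsymbol M_*$. Delete rows to make it square. Since $\mathrm s(\boldsymbol\eta)=0$, we obtain $\boldsymbol U_{IJ}\boldsymbol\eta=\boldsymbol m$ for a vector $\boldsymbol m$ of positive integers. Hence
$$\det\begin{pmatrix}\boldsymbol U_{IJ}&\boldsymbol m\\\boldsymbol 1^t&0\end{pmatrix}=0.$$
This determinant is an integer polynomial in $\boldsymbol U_{IJ}$ whose value at the identity matrix is $-\mathrm s(\boldsymbol m)\ne0$. This contradicts algebraic independence. The transposed case is the same.

For the second assertion, note that the proof of Theorem 2.1 uses Assumption 2.2 only to show that $\mathcal S$ is a singleton. Let $\mathcal E$ be the set of $\boldsymbol U\in[0,K]^{p\times q}$ with $0<v_1<K$ for which $\mathcal S$ is not a singleton. We have shown that $\mathcal E$ has measure zero.

Solutions of (3.1) are analytic. Hence (3.2) means that $\boldsymbol x\boldsymbol M\boldsymbol y$ and all its derivatives along (3.1) vanish at the initial point. These derivatives are polynomials in $(\boldsymbol M,v_1^{-1},v_2^{-1},\boldsymbol x,\boldsymbol y)$. By Hilbert's basis theorem, finitely many of them define the same zero set.

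The value $v_1$ and the sets $I_*,J_*$ are described by quantified polynomial inequalities in $\boldsymbol U$. The Tarski–Seidenberg theorem therefore shows that $\mathcal E$ is semialgebraic. A semialgebraic set of measure zero is contained in the zero set of a nonzero polynomial. $\Box$

**Proof of Theorem 2.3.** We find a periodic orbit of (4.1) on the diagonal $\boldsymbol A=\boldsymbol B$ that is attracting in the directions transverse to the diagonal. We then show that the process can remain near it.

On the set $\{\boldsymbol\theta>\boldsymbol 0:a+b=2v\}$, use the coordinates
$$\boldsymbol z=(\boldsymbol A+\boldsymbol B)/(2v),\qquad w_i=\log(A_i/B_i).$$
Since $\boldsymbol V=\boldsymbol U^t$, equation (4.1) is symmetric under $\boldsymbol w\mapsto-\boldsymbol w$ and gives $\dot{\boldsymbol w}=-\boldsymbol U(\boldsymbol A-\boldsymbol B)/(ab)$. Thus, locally uniformly in $\boldsymbol z$,
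$$\dot z_i=\frac{z_i(\boldsymbol M\boldsymbol z)_i}v+O(\|\boldsymbol w\|^2),\qquad \dot{\boldsymbol w}=-\frac1v\boldsymbol U\operatorname{diag}(\boldsymbol z)\boldsymbol w+O(\|\boldsymbol w\|^2).\tag{4.12}$$

First omit the error terms. The equation for $\boldsymbol z$ conserves $H(\boldsymbol z)=z_1z_2z_3$, and the level curves with $0<H<1/27$ are periodic orbits. Let $\boldsymbol\Phi_t(\boldsymbol z)$ be the fundamental matrix of the linear equation for $\boldsymbol w$ along the orbit starting at $\boldsymbol z$.

*Step 1. Along every sufficiently small periodic orbit, $\boldsymbol\Phi_t$ decays exponentially.*

Let $\boldsymbol\Omega$ be the restriction of $\boldsymbol M/(3v)$ to $\boldsymbol 1^\perp$. It is skew-symmetric, and $\boldsymbol\Omega^2=-\omega^2\boldsymbol I$ with $\omega=1/(\sqrt3\,v)$. Fix a unit vector $\boldsymbol e\in\boldsymbol 1^\perp$. The orbit starting at $\frac13\boldsymbol 1+\rho\boldsymbol e$ satisfies, on bounded time intervals,
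$$\boldsymbol z(t)=\tfrac13\boldsymbol 1+\rho\,\boldsymbol g(t)+O(\rho^2),\qquad \boldsymbol g(t)=e^{t\boldsymbol\Omega}\boldsymbol e.$$
Polar coordinates show that its period $T_\rho$ is smooth in $\rho$, with $T_0=2\pi/\omega$.

Let $\boldsymbol u$ be the orthogonal projection of $\boldsymbol w$ onto $\boldsymbol 1^\perp$, and let $\sigma=\boldsymbol z\cdot\boldsymbol w$. The linear equation becomes
$$\dot{\boldsymbol u}=-\frac1v\boldsymbol M\big(\operatorname{diag}(\boldsymbol z)-\boldsymbol z\boldsymbol z^t\big)\boldsymbol u-\frac\sigma v\boldsymbol M\boldsymbol z,\qquad \dot\sigma=-\sigma+2\,\dot{\boldsymbol z}\cdot\boldsymbol u.\tag{4.13}$$
At $\rho=0$ this reads $\dot{\boldsymbol u}=-\boldsymbol\Omega\boldsymbol u$ and $\dot\sigma=-\sigma$. Hence, for small $\rho$, the matrix $\boldsymbol\Phi_{T_\rho}$ has a simple real eigenvalue $\mu$ near $e^{-T_0}$.

For the corresponding solution of (4.13), the ratio $\boldsymbol k=\boldsymbol u/\sigma$ is periodic, is smooth in $(t,\rho)$, and vanishes at $\rho=0$. Write $\boldsymbol k=\rho\boldsymbol k_1+O(\rho^2)$. By (4.13), $\boldsymbol k_1$ is a $T_0$-periodic solution of
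$$\dot{\boldsymbol k}_1=(\boldsymbol I-\boldsymbol\Omega)\boldsymbol k_1-3\boldsymbol\Omega\boldsymbol g.$$
The only such solution is $\boldsymbol k_1=3(\boldsymbol I-2\boldsymbol\Omega)^{-1}\boldsymbol\Omega\boldsymbol g$. Therefore
$$\frac{\dot\sigma}{\sigma}=-1+2\,\dot{\boldsymbol z}\cdot\boldsymbol k=-1+\frac{6\omega^2}{1+4\omega^2}\rho^2+O(\rho^3).$$
So $\mu>e^{-T_\rho}$ for small $\rho>0$. The linear system in (4.12) has trace $-1$, so $\det\boldsymbol\Phi_{T_\rho}=e^{-T_\rho}$. The product of the other two eigenvalues is thus less than $1$.

It remains to show that these two eigenvalues have equal modulus. One of the two nontrivial cyclic permutation matrices, say $\boldsymbol P$, satisfies $\boldsymbol z(t+T_\rho/3)=\boldsymbol P\boldsymbol z(t)$. Cyclic symmetry gives
$$\boldsymbol\Phi_{T_\rho}=\big(\boldsymbol P^{-1}\boldsymbol\Phi_{T_\rho/3}\big)^3.$$
On $\boldsymbol 1^\perp$ we have $\boldsymbol P=e^{T_0\boldsymbol\Omega/3}$. At $\rho=0$, the matrix in parentheses therefore has eigenvalues $e^{-T_0/3}$ and $e^{\pm4\pi\mathrm i/3}$. For small $\rho$, the last two remain a nonreal conjugate pair. All eigenvalues of $\boldsymbol\Phi_{T_\rho}$ consequently have modulus less than $1$.

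*Step 2. With positive probability, the process stays near such an orbit.*

Fix an orbit $\{H=h_0\}$ from Step 1. Choose $T$ so that $\|\boldsymbol\Phi_T(\boldsymbol z)\|\le1/2$ in a neighbourhood of it, and define
$$\Psi(\boldsymbol z,\boldsymbol w)=\int_0^T\|\boldsymbol\Phi_t(\boldsymbol z)\boldsymbol w\|^2\,dt.$$
This function is smooth and comparable to $\|\boldsymbol w\|^2$. Its derivative along (4.12) is
$$\|\boldsymbol\Phi_T(\boldsymbol z)\boldsymbol w\|^2-\|\boldsymbol w\|^2+O(\|\boldsymbol w\|^3).$$
Choose $\varepsilon>0$ small enough that $[h_0-\varepsilon,h_0+\varepsilon]\subset(0,1/27)$ and
$$\dot\Psi\le-c\Psi,\qquad|\dot H|\le C\Psi\qquad\text{on }\mathcal R=\{|H-h_0|\le\varepsilon,\ \|\boldsymbol w\|\le\varepsilon\},\tag{4.14}$$
for some constants $c,C>0$.

For the rest of the proof, normalize the urns by $n+n_*$, where $n_*=(\mathrm s(\boldsymbol A_0)+\mathrm s(\boldsymbol B_0))/(2v)$. Then $a+b=2v$ exactly, and
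$$\boldsymbol\theta_{n+1}-\boldsymbol\theta_n=\gamma_n\big(\boldsymbol F(\boldsymbol\theta_n)-\boldsymbol\theta_n+\boldsymbol\xi_{n+1}\big),\qquad\gamma_n=\frac1{n+1+n_*},$$
with bounded martingale differences $\boldsymbol\xi_n$. Write $\Psi_n$ and $H_n$ for the values of $\Psi$ and $H$ at $\boldsymbol\theta_n$.

Every finite sequence of plays has positive probability. Condition on the first $n_0$ rounds being a fixed sequence of ties whose action frequencies are within $O(1/n_0)$ of a point of $\{H=h_0\}$. Then $|H_{n_0}-h_0|=O(1/n_0)$ and $\Psi_{n_0}=O(1/n_0^2)$.

Let $\tau$ be the first exit time from $\mathcal R$ after $n_0$. For $n_0\le n<\tau$, Taylor's formula and (4.14) give
$$\mathsf E[\Psi_{n+1}\mid\mathscr F_n]\le(1-c\gamma_n)\Psi_n+C\gamma_n^2,\tag{4.15}$$
$$\big|\mathsf E[H_{n+1}-H_n\mid\mathscr F_n]\big|\le C\gamma_n\Psi_n+C\gamma_n^2,\qquad|H_{n+1}-H_n|\le C\gamma_n.\tag{4.16}$$
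Optional stopping in (4.15) yields
$$\mathsf E[\Psi_\tau;\tau<\infty]+c\,\mathsf E\sum_{n_0\le n<\tau}\gamma_n\Psi_n\le C/n_0.\tag{4.17}$$
By (4.16), (4.17) and Doob's inequality,
$$\mathsf E\sup_{n\ge n_0}|H_{n\wedge\tau}-h_0|\le Cn_0^{-1/2}.$$
At an exit, either $|H_\tau-h_0|>\varepsilon$ or $\Psi_\tau$ exceeds a fixed positive constant. Markov's inequality gives $\mathsf P(\tau<\infty)=O(n_0^{-1/2})$, which is less than $1$ for large $n_0$.

On $\{\tau=\infty\}$, (4.15) and the supermartingale convergence theorem show that $\Psi_n$ converges a.s. Its limit is zero by (4.17), so $\boldsymbol x_n-\boldsymbol y_n\to\boldsymbol 0$. By (4.16) and (4.17), $H_n$ converges to some $h\in(0,1/27)$. The limit set of $(\boldsymbol x_n,\boldsymbol y_n)$ is therefore contained in a single periodic orbit on the diagonal. It is invariant by Theorem 3.1(b), so it is the whole orbit. $\Box$

## References

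Beggs, A. W. (2005). On the convergence of reinforcement learning. *J. Econom. Theory* **122**, 1–36.

Bohnenblust, H. F., Karlin, S. and Shapley, L. S. (1950). Solutions of discrete, two-person games. In *Contributions to the Theory of Games* I, 51–72. Princeton Univ. Press.

Erev, I. and Roth, A. E. (1998). Predicting how people play games: reinforcement learning in experimental games with unique, mixed strategy equilibria. *Amer. Econom. Rev.* **88**, 848–881.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hampton, M. and Moeckel, R. (2006). Finiteness of relative equilibria of the four-body problem. *Invent. Math.* **163**, 289–312.

Hartshorne, R. (1977). *Algebraic Geometry*. Springer.

Hofbauer, J. and Sigmund, K. (1998). *Evolutionary Games and Population Dynamics*. Cambridge Univ. Press.

Hopkins, E. and Posch, M. (2005). Attainability of boundary points under reinforcement learning. *Games Econom. Behav.* **53**, 110–125.

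Laslier, J.-F., Topol, R. and Walliser, B. (2001). A behavioral learning process in games. *Games Econom. Behav.* **37**, 340–366.

MacLane, S. (1939). The universality of formal power series fields. *Bull. Amer. Math. Soc.* **45**, 888–890.

Mertikopoulos, P., Papadimitriou, C. and Piliouras, G. (2018). Cycles in adversarial regularized learning. In *Proc. 29th ACM–SIAM Symposium on Discrete Algorithms*, 2703–2717.

Moeckel, R. (2005). A computer-assisted proof of Saari's conjecture for the planar three-body problem. *Trans. Amer. Math. Soc.* **357**, 3105–3117.

Pemantle, R. (2007). A survey of random processes with reinforcement. *Probab. Surv.* **4**, 1–79.

Posch, M. (1997). Cycling in a stochastic learning algorithm for normal form games. *J. Evol. Econ.* **7**, 193–207.

Roth, A. E. and Erev, I. (1995). Learning in extensive-form games: experimental data and simple dynamic models in the intermediate term. *Games Econom. Behav.* **8**, 164–212.

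Seidenberg, A. (1967). Differential ideals in rings of finitely generated type. *Amer. J. Math.* **89**, 22–42.

Zhang, L.-X. (2022). Convergence of randomized urn models with irreducible and reducible replacement policy. arXiv preprint.
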